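# Exact solutions of the heterotic G₂ system on contact Calabi–Yau 7-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lotay and Sá Earp constructed approximate solutions of the heterotic G₂ system on contact Calabi–Yau 7-manifolds. We construct exact ones. With a general gauge bundle and pairing, they exist on every compact contact Calabi–Yau 7-manifold with $b_1=0$. With an instanton on the tangent bundle and $\alpha'>0$, they exist on the link of every smooth quintic, and on all Brieskorn–Pham Calabi–Yau links with one possible exception.

## 1. Introduction

### 1.1 The system

Let $\varphi$ be a G₂-structure, $\psi=*\varphi$, and write
$$d\varphi=\tau_0\psi+3\tau_1\wedge\varphi+*\tau_3,\qquad d\psi=4\tau_1\wedge\psi+\tau_2\wedge\varphi,\qquad H_\varphi=\tfrac16\tau_0\varphi-\tau_1^\sharp\lrcorner\psi-\tau_3 .$$
Fix a principal bundle with compact structure group, and a non-degenerate invariant pairing on its Lie algebra. The *heterotic G₂ system* for $\varphi$, a dilaton $\mu$ and a connection $A$ is [dSGLS, CGMT]
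$$d(e^{-2\mu}\psi)=0,\qquad F_A\wedge\psi=0,\qquad dH_\varphi=\langle F_A\wedge F_A\rangle. \tag{1}$$
These equations force $\tau_0$ to be constant (Lemma 5).

The system of [LS, Definition 1.2] is the special case with a connection $A$ on a vector bundle $E$ and a connection $\theta$ on the tangent bundle:
$$d(e^{-2\mu}\psi)=0,\quad F_A\wedge\psi=R_\theta\wedge\psi=0,\quad dH_\varphi=\tfrac{\alpha'}4\left(\operatorname{tr}F_A\wedge F_A-\operatorname{tr}R_\theta\wedge R_\theta\right). \tag{2}$$
Here $\alpha'\ne0$, and the physical sign is $\alpha'>0$. We take traces in the underlying real bundles. The scaling $(\varphi,\alpha')\mapsto(r^3\varphi,r^2\alpha')$ preserves (2).

A compact *contact Calabi–Yau* (cCY) 7-manifold is the smooth total space of a circle orbibundle $\pi:K\to V$ over a compact connected Calabi–Yau 3-orbifold $(V,\omega,\Omega)$. It has a connection form $\eta$ with $d\eta=\omega$, and $\omega^3/6=\operatorname{Re}\Omega\wedge\operatorname{Im}\Omega/4$. It carries the coclosed G₂-structures
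$$\varphi_\varepsilon=\varepsilon\eta\wedge\omega+\operatorname{Re}\Omega .$$

The main examples are the *Calabi–Yau links* $K_f=f^{-1}(0)\cap S^9$ [CRS]. Here $f\in\mathbb C[x_0,\dots,x_4]$ is weighted homogeneous with an isolated singularity, and its degree $d$ is the sum of the weights. These manifolds are 2-connected.

### 1.2 Previous results

Lotay and Sá Earp [LS, Theorem 1] showed that $\varphi_\varepsilon$ satisfies (2) approximately: their $\theta$ satisfies $|R_\theta\wedge\psi|=O(\alpha'^2)$ but is never an instanton. The later solutions on cCY and η-Einstein Sasakian manifolds in [dSGLS] and [GS] are also approximate.

Exact compact solutions are known on nilmanifolds [FIUV, dBFM], on torus bundles over K3 surfaces and K3 orbifolds [CGT, FGM], on homogeneous 3-Sasakian manifolds [dG, dBFM], and on degenerate 3-(α,δ)-Sasaki manifolds [GS].

The strongest general existence theorem is due to Clarke, Garcia-Fernandez, Moreno and Tipler [CGMT]. They solve (1) near a torsion-free G₂-structure on a compact manifold with $b_1=0$, given an irreducible unobstructed instanton with $[\langle F\wedge F\rangle]=0$.

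That theorem applies to no cCY manifold. By hard Lefschetz, $p_1(K)=0$ in real cohomology, so a torsion-free G₂-structure on $K$ would be flat. Then $T^7$ would be a finite cover of $K$ and hence Sasakian, which is impossible because $b_1(T^7)$ is odd.

### 1.3 New results

All solutions below are smooth, exact and circle-invariant. They have $\tau_0=\frac67\varepsilon+O(\varepsilon^2)\neq0$. Error terms are uniform pointwise bounds in the metric of $\varphi_\varepsilon$.

**Theorem 1.** *Let $K$ be any compact cCY 7-manifold with $b_1(K)=0$. There is an $SU(r)$-bundle on $K$ such that, for all small $\varepsilon>0$, system (1) has a solution with $A$ non-flat and $\varphi=\varphi_\varepsilon+O(\varepsilon)$. The pairing is $-t_\varepsilon\varepsilon^2\operatorname{tr}$, where $t_\varepsilon$ has a positive limit. On every Calabi–Yau link this gives solutions of (2) with $\theta$ flat and $\alpha'<0$.*

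The next two theorems give the physical sign.

**Theorem 2.** *Let $K_f$ be a Calabi–Yau link of one of the following types.*

*(a) $f=u_1v_1+u_2v_2+u_3v_3$ with non-constant weighted homogeneous factors, where the degrees $d_i=\deg u_i$ satisfy*
$$d_i<d_j+d_k\quad(\{i,j,k\}=\{1,2,3\}),\qquad d_1+d_2+d_3<2d, \tag{3}$$
*and $u_3=z^m$, $v_3=z^{p-m}$ for a polynomial $z$ and some $p\in\{2,3,5,7\}$.*

*(b) $f$ defines any smooth quintic in $\mathbb P^4$.*

*(c) $f=\sum x_i^{n_i}$ with $\sum 1/n_i=1$, and the exponents are not $2,3,7,43,1806$.*

*Then for every small $\alpha'>0$, system (2) has a solution in which $\theta$ is a metric connection on $TK_f$ and $A$ is a non-flat $SU(2)$-instanton. Moreover $\varphi=\varphi_\varepsilon+O(\alpha')$, and $\varepsilon^2/\alpha'$ has a positive limit as $\alpha'\to0$.*

By scaling, solutions then exist for every $\alpha'>0$.

**Theorem 3.** *Let $f=\sum x_i^5-5c\,x_0x_1x_2x_3x_4$ with $c^5\ne1$. For every small $\alpha'>0$, system (2) has a solution on $K_f$ with $A$ a non-flat $SU(4)$-instanton and $\varphi=\varphi_\varepsilon+O(\alpha')$. The connection $\theta$ is metric, and it differs by $O(\alpha')$ from the Levi-Civita connection of $V$, pulled back to $TK_f=\mathbb R\oplus\pi^*TV$.*

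We do not obtain (2) with $\alpha'>0$ on every cCY manifold. Our gauge bundles also differ from the bundle $\pi^*TV$ used in [LS].

All three theorems follow from a perturbation theorem which allows obstructed instantons. Put $\ell=[\omega]$.

**Theorem 4.** *Let $K$ be a compact cCY 7-manifold with $b_1(K)=0$. Let $P\to V$ be a principal orbibundle with compact semisimple group, and $q$ an invariant pairing on its Lie algebra. Let $A_0$ be a connection with primitive $(1,1)$ curvature $F_0$, such that $\operatorname{ad}P$ has no non-zero parallel section. Let $\Gamma$ be a finite, possibly trivial, group of automorphisms of all these data. Assume:*

*(C) $[q(F_0\wedge F_0)]=-c_0\ell^2$ in $H^4(V,\mathbb R)$, with $c_0>0$.*

*(T) For an invariant inner product $(\cdot,\cdot)$, the following map is injective:*
$$H^1(V,\operatorname{ad}P^{\mathbb C})^\Gamma\to H^2(V,\Omega_V^1),\qquad a\mapsto[(a\wedge F_0)].$$

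*Then for all small $\varepsilon>0$, system (1) has a solution on $\pi^*P$ with pairing $t_\varepsilon\varepsilon^2q$, where $t_\varepsilon$ is continuous in $\varepsilon$ and tends to $1/c_0$. It has $\mu=O(\varepsilon^2)$ and $\tau_0=\frac67\varepsilon+O(\varepsilon^2)$. The differences $\varphi-\varphi_\varepsilon$ and $A-\pi^*A_0$ are $O(\varepsilon)$, and are $O(\varepsilon^2)$ if $b_2(K)=0$.*

The proof treats $K$ as a deformation of $V\times S^1$, as in the non-compact torsion-free construction of [FHN]. It uses the implicit function theorem, as in [AG, CPY], with auxiliary terms like those of the heterotic G₂-monopoles of [CGMT]. Two finite-dimensional obstructions arise. One lies in $H^4(V)$ and is removed by varying the Kähler class and the ratio $t$. The other comes from the bundle and is removed by varying the cohomology class of $e^{-2\mu}\psi$. The map in (T) is dual to the Atiyah map familiar from heterotic moduli theory [AGLO].

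We use the orbifold versions of Hodge theory, Schauder theory, Yau's theorem, and the Kodaira vanishing and embedding theorems (see [BG]). We also use that a stable orbibundle has a Hermitian–Einstein metric [Fa].

## 2. Two identities

Our conventions are those of [Br, LS]. The model forms are $\varphi=e\wedge\omega+\operatorname{Re}\Omega$ and $\psi=\frac12\omega^2-e\wedge\operatorname{Im}\Omega$. For a 4-form $\chi$, define the 1-form $\sigma(\chi)=\sigma_\varphi(\chi)$ by $\pi_7\chi=\sigma(\chi)\wedge\varphi$. For a 1-form $\sigma$ and a vector $X$,
$$*(\sigma\wedge\varphi)=-\sigma^\sharp\lrcorner\psi,\qquad \varphi\wedge*(\sigma\wedge\varphi)=4*\sigma,\qquad \chi\wedge(X\lrcorner\psi)=-4\,\sigma(\chi)(X)\operatorname{vol}.$$
A variation of $\varphi$ induces
$$\dot\psi=*(\tfrac43\pi_1+\pi_7-\pi_{27})\dot\varphi,\qquad (\operatorname{vol})^{\cdot}=\tfrac13\dot\varphi\wedge\psi. \tag{4}$$
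Write $w=e^{-2\mu}$. If $d(w\psi)=0$, then $dw=-4w\tau_1$ and
$$H_\varphi=\tfrac76\tau_0\varphi-w^{-1}*d(w\varphi),\qquad \tau_0=\tfrac17*(d\varphi\wedge\varphi). \tag{5}$$

The next lemma is known; see [CGMT, §2]. We include a short proof.

**Lemma 5.** *If $d(w\psi)=0$, then $\sigma(dH_\varphi)=-\frac7{12}d\tau_0$. If $F\wedge\psi=0$, then $\sigma(q(F\wedge F))=0$.*

*Proof.* Let $S=\int w\,d\varphi\wedge\varphi$. For any variation $(\dot\varphi,\dot w)$, integration by parts gives
$$\tfrac12\dot S=\int\tfrac72\tau_0\dot w\operatorname{vol}+w\,\dot\varphi\wedge(\tau_0\psi+\tau_1\wedge\varphi+*\tau_3).$$
By (4), $H_\varphi\wedge\dot\psi=\dot\varphi\wedge(\frac29\tau_0\psi+\tau_1\wedge\varphi+*\tau_3)$. Also $H_\varphi\wedge\psi=\frac76\tau_0\operatorname{vol}$. Hence
$$\tfrac12\dot S=\int H_\varphi\wedge(w\psi)^{\cdot}+\tfrac73\tau_0(w\operatorname{vol})^{\cdot}.$$
Take the variation to be the Lie derivative along an arbitrary vector field $X$. Then $\dot S=0$ and $(w\psi)^{\cdot}=d(X\lrcorner w\psi)$. Integrating by parts gives $dH_\varphi\wedge(X\lrcorner\psi)=\frac73d\tau_0(X)\operatorname{vol}$, which is the first claim.

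For the second, contract $X$ into the zero 8-form $q(F\wedge F)\wedge\psi$ and use $F\wedge\psi=0$. ∎

Now let $\varphi_0$ be torsion-free, on a compact orbifold. Each 4-form $\Psi$ near $\psi_0$ determines a pair $(\varphi,w)$ near $(\varphi_0,1)$, pointwise and smoothly, by
$$w\psi=\Psi,\qquad w^2\operatorname{vol}_\varphi=\operatorname{vol}_{\varphi_0}. \tag{6}$$
Indeed, if $\tilde\varphi$ has dual form $\Psi$, take $w=(\operatorname{vol}_{\varphi_0}/\operatorname{vol}_{\tilde\varphi})^4$ and $\varphi=w^{-3/4}\tilde\varphi$. Define $H(\Psi)$ by (5), and let $\dot H$ be its linearisation at $\psi_0$.

The Laplacian of $\varphi_0$ commutes with $\sigma$ and with $\wedge\varphi_0$. So if $\chi$ is exact, $\sigma(\chi)$ has no harmonic part, and we can write $\sigma(\chi)=dy+\zeta$ with $\zeta$ coexact. Set
$$\Pi\chi=d(y\varphi_0),\qquad Z(\chi)=2d^*(\zeta\wedge\varphi_0).$$
Then $\Pi$ is a projection on exact 4-forms, so $1-\frac43\Pi$ is invertible.

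**Lemma 6.** *The operator $\dot H$ vanishes on harmonic 4-forms. For exact $\chi$,*
$$d\big(\dot H(\chi)+Z(\chi)\big)=\Delta(1-\tfrac43\Pi)\chi,\qquad \sigma(dZ(\chi))=\Delta\zeta .$$

*Proof.* Let $\dot\Psi=\chi$ be arbitrary. Write $\dot\varphi=h\varphi_0+*(\sigma\wedge\varphi_0)+\gamma$ with $\gamma\in\Omega^3_{27}$. By (4) and (6), $\dot w=-\frac76h$ and
$$\chi=\tfrac16h\psi_0+\sigma\wedge\varphi_0-*\gamma .$$
So $\sigma=\sigma(\chi)$ and $(w\varphi)^\cdot=-*\chi+2*(\sigma\wedge\varphi_0)$. Also $\dot\tau_0=\frac17*d(\dot\varphi\wedge\varphi_0)=\frac47d^*\sigma$. Therefore
$$\dot H(\chi)=d^*\chi-2d^*(\sigma\wedge\varphi_0)+\tfrac23(d^*\sigma)\varphi_0 .$$
This vanishes if $\chi$ is harmonic. If $\chi$ is exact, it gives $d(\dot H+Z)=\Delta\chi-2\Delta\Pi\chi+\frac23\Delta\Pi\chi$, which is the first formula.

For the second, put $\chi'=\chi-\Pi\chi$. Then $\sigma(\chi')=\zeta$, so $\dot\tau_0(\chi')=0$. Linearising Lemma 5 gives $\sigma(d\dot H(\chi'))=0$. Now apply $\sigma$ to the identity $d\dot H(\chi')+dZ(\chi)=\Delta\chi'$. ∎

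## 3. Proof of Theorem 4

All forms, sections and cohomology classes in this section are $\Gamma$-invariant. Since $b_1(V)=b_1(K)=0$, we have $b_5(V)=0$ and $h^{2,0}(V)=0$.

### Step 1. Parameters

Let $s\in H^2(V,\mathbb R)$ range over the classes near $\ell$ with $s^3=\ell^3$. We use three families.

- $\omega_s$ is the Kähler form in the class $s$ with $\omega_s^3=\omega^3$.
- $\eta_s$ is a connection form on $K$ whose curvature $\nu_s$ is the $\omega_s$-harmonic representative of $\ell$.
- $A_s$ is a connection on $P$ with $\omega_s$-primitive $(1,1)$ curvature.

They can be chosen to depend smoothly on $s$ and to equal $\omega,\eta,A_0$ at $s=\ell$. For $A_s$, apply the implicit function theorem within the complex gauge orbit of $A_0$; the linearisation is the invertible operator $d_{A_0}^*d_{A_0}$.

The trace of $\nu_s$ is constant: $\Lambda_{\omega_s}\nu_s=3\lambda(s)$, where $\lambda(s)=\ell s^2/s^3$.

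### Step 2. A fixed space of forms

Let $\mathcal A=\Omega^*(V)\oplus e\wedge\Omega^*(V)$ be the circle-invariant forms on $V\times S^1$, where $e$ is the angular form. Let $\iota$ be contraction with the dual vector field. For $\varepsilon>0$, the substitution $e\mapsto\varepsilon\eta_s$ identifies $\mathcal A$ with the invariant forms on $K$. The exterior derivative of $K$ becomes
$$d_{s,\varepsilon}=d+\varepsilon\,\nu_s\wedge\iota .$$
This is a differential on $\mathcal A$ for every real $\varepsilon$.

We work in $\mathcal A$, and compute $H(\Psi)$ and curvatures using $d_{s,\varepsilon}$. The symbols $d,d^*,*_0,\Delta$ and the Green operator $\Delta^{-1}$ refer to the torsion-free structure $\varphi_0=e\wedge\omega+\operatorname{Re}\Omega$ on $V\times S^1$. So do the projections $\pi_{\rm ex}$ and $\pi_{\rm h}$ onto exact and harmonic forms.

Put $\psi_s=\frac12\omega_s^2-e\wedge\operatorname{Im}\Omega$. It is $d_{s,\varepsilon}$-closed, and $F_{A_s}\wedge\psi_s=0$. For $\Psi=\psi_s$, equation (6) gives $w=1$ and $\varphi=e\wedge\omega_s+\operatorname{Re}\Omega$, so $d_{s,\varepsilon}\varphi=\varepsilon\nu_s\wedge\omega_s$. On $(V,\omega_s)$ we have $*(\nu_s\wedge\omega_s)=3\lambda\omega_s-\nu_s$. Hence $\tau_0=\frac67\lambda\varepsilon$ and
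$$H(\psi_s)=\varepsilon H_s,\qquad H_s=e\wedge(\nu_s-2\lambda\omega_s)+\lambda\operatorname{Re}\Omega,\qquad dH_s=0. \tag{7}$$

### Step 3. The bundle obstruction

On invariant $\operatorname{ad}P$-valued 1-forms $a$ and sections $\xi$, consider the self-adjoint elliptic operator
$$D(a,\xi)=\big(*_0(d_{A_0}a\wedge\psi_0)+d_{A_0}\xi,\ d_{A_0}^*a\big).$$
Suppose $D(a,\xi)=0$. Applying $d_{A_0}^*$ to the first component gives $\xi=0$. Write $a=a'+\Phi e$ with $a'$ a form on $V$. The equations become
$$d_{A_0}a'\wedge\omega^2=0,\qquad \tfrac12d_{A_0}\Phi\wedge\omega^2+d_{A_0}a'\wedge\operatorname{Im}\Omega=0,\qquad d_{A_0}^*a'=0.$$
Applying the complex structure to the middle equation gives $*_Vd_{A_0}\Phi=\pm d_{A_0}a'\wedge\operatorname{Re}\Omega$. The right side is $d_{A_0}$-closed, because $F_0\wedge\Omega=0$. So $\Phi$ is harmonic, hence zero. The remaining equations say that $a^{0,1}$ is $\bar\partial$-harmonic. Thus $\ker D\cong H^1(V,\operatorname{ad}P^{\mathbb C})^\Gamma$.

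Send a harmonic 3-form $\kappa$ on $V$ to the $L^2$-projection of $(*_0(F_0\wedge e\wedge\kappa),0)$ onto $\ker D$. This map is surjective. To see this, let $(a,0)\in\ker D$ be orthogonal to its image. Then $\int_V(a\wedge F_0)\wedge\kappa=0$ for all harmonic $\kappa$, real or complex. Taking $\kappa$ of type $(2,1)$ shows that $[(a^{0,1}\wedge F_0)]=0$, so $a=0$ by (T).

Fix a space $\mathcal K$ of real harmonic 3-forms that maps isomorphically onto $\ker D$.

### Step 4. The projected equations

Fix $0<\beta<1$. The unknown is $\mathbf u=(\chi,\kappa,a,\xi)$, where

- $\chi\in\mathcal A^4$ is $d$-exact and of class $C^{3,\beta}$;
- $\kappa\in\mathcal K$;
- $(a,\xi)$ is of class $C^{2,\beta}$ and orthogonal to $\ker D$.

Put $A=A_s+a$ and
$$\Psi=\psi_s+e\wedge\kappa-\varepsilon\,d^*\Delta^{-1}(\nu_s\wedge\kappa)+d_{s,\varepsilon}\,d^*\Delta^{-1}\chi .$$
The 5-form $\nu_s\wedge\kappa$ is exact on $V$, so $d_{s,\varepsilon}\Psi=0$. At $\varepsilon=0$ we have $\Psi=\psi_s+e\wedge\kappa+\chi$. Define
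$$\mathcal B=d_{s,\varepsilon}\big(H(\Psi)+Z(\chi)\big)-t\varepsilon^2q(F_A\wedge F_A),$$
$$\mathcal F(s,t,\varepsilon;\mathbf u)=\big(\pi_{\rm ex}\mathcal B,\ \ *_0(F_A\wedge\Psi)+d_A\xi,\ \ d_{A_0}^*a\big).$$
This is a smooth map into the $C^{1,\beta}$ triples whose first component is exact. It vanishes at $(\ell,1/c_0,0;0)$. By Lemma 6, its derivative in $\mathbf u$ there is
$$(\chi,\kappa,a,\xi)\longmapsto\Big(\Delta(1-\tfrac43\Pi)\chi,\ \ D(a,\xi)+\big(*_0(F_0\wedge(\chi+e\wedge\kappa)),0\big)\Big).$$
This is an isomorphism. The first component determines $\chi$. The $\ker D$ part of the second then determines $\kappa$, and the rest determines $(a,\xi)$.

The implicit function theorem gives a solution $\mathbf u(s,t,\varepsilon)$ of $\mathcal F=0$, smooth in the parameters. By (7), $\mathcal F(s,t,\varepsilon;0)=O(\varepsilon^2)$ uniformly in $(s,t)$. Hence
$$\mathbf u(s,t,\varepsilon)=O(\varepsilon^2). \tag{8}$$

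### Step 5. The obstruction in $H^4(V)$

Write $q(F_A\wedge F_A)=q(F_0\wedge F_0)+d_{s,\varepsilon}\mathrm{CS}$, where $\mathrm{CS}$ is the relative Chern–Simons form. Put $Y=H(\Psi)+Z(\chi)-t\varepsilon^2\mathrm{CS}$. Then
$$\mathcal B=dY+\varepsilon\nu_s\wedge\iota Y-t\varepsilon^2q(F_0\wedge F_0).$$
The last two terms are forms on $V$, so $\pi_{\rm h}\mathcal B\in H^4(V,\mathbb R)$.

By (7) and (8), $Y=\varepsilon H_s+O(\varepsilon^2)$. So $\mathcal R=\varepsilon^{-2}\pi_{\rm h}\mathcal B$ extends smoothly across $\varepsilon=0$. By (C),
$$\mathcal R(s,t,0)=\ell\,\big(\ell-2\lambda(s)s\big)+tc_0\ell^2 .$$
This vanishes at $(s,t)=(\ell,1/c_0)$. At that point the tangent vectors $\dot s$ are the primitive classes, and $\dot\lambda=0$. The derivative is therefore
$$(\dot s,\dot t)\mapsto\ell\,(c_0\dot t\,\ell-2\dot s),$$
which is an isomorphism by hard Lefschetz. We obtain smooth functions $s(\varepsilon)=\ell+O(\varepsilon)$ and $t_\varepsilon=1/c_0+O(\varepsilon)$ along which $\pi_{\rm h}\mathcal B=0$.

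Along this curve $\mathcal B$ is coexact. It is also $d_{s,\varepsilon}$-closed, so
$$\mathcal B=d^*\Delta^{-1}d\mathcal B=-\varepsilon\,d^*\Delta^{-1}(\nu_s\wedge\iota\mathcal B).$$
Taking $L^2$-norms shows that $\mathcal B=0$ for small $\varepsilon$.

### Step 6. The auxiliary terms vanish

Let $\varepsilon>0$ be small and regard all forms as forms on $K$. There $\Psi$ is closed, and $*_0$ is the Hodge star of a Riemannian metric. Applying $d_A$ to $F_A\wedge\Psi+*_0d_A\xi=0$ gives $d_A*_0d_A\xi=0$. Integrating by parts gives $d_A\xi=0$. Hence $F_A\wedge\psi=0$.

Now apply $\sigma_\varphi$ to $\mathcal B=0$. By Lemma 5,
$$\sigma_\varphi\big(d_{s,\varepsilon}Z(\chi)\big)=\tfrac7{12}d\tau_0 .$$
In $\mathcal A$ we have $\varphi-\varphi_0=O(\varepsilon)$. So by Lemma 6 the left side differs from $\Delta\zeta$ by at most $C\varepsilon\|\zeta\|_{W^{2,2}}$ in $L^2$. The coexact form $\Delta\zeta$ is orthogonal to $d\tau_0$. Therefore
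$$\|\Delta\zeta\|_{L^2}\le C\varepsilon\|\zeta\|_{W^{2,2}}\le C'\varepsilon\|\Delta\zeta\|_{L^2}.$$
The constants are independent of $\varepsilon$, since the norms are those of $V\times S^1$. Thus $\zeta=0$ and $Z(\chi)=0$. The equation $\mathcal B=0$ is now the last equation of (1), and $\tau_0$ is constant.

### Step 7. Regularity and estimates

Let $\nabla$ be the Levi-Civita connection of $\varphi_0$. We have $d_{s,\varepsilon}H(\Psi)=\mathfrak a(\Psi)\nabla^2\Psi+\mathfrak b(\Psi,\nabla\Psi)$ with $\mathfrak a,\mathfrak b$ smooth. Since $\zeta=0$, we have $\Pi\chi=\pi_7\chi$, and Lemma 6 gives $\mathfrak a(\psi_0)\nabla^2\chi=(1-\frac43\pi_7)\Delta\chi$. Hence
$$(1-\tfrac43\pi_7)\Delta\chi+\big(\mathfrak a(\Psi)-\mathfrak a(\psi_0)\big)\nabla^2\chi=t\varepsilon^2q(F_A\wedge F_A)-\mathfrak a(\Psi)\nabla^2(\Psi-\chi)-\mathfrak b .$$
The operator on the left is elliptic for small $\varepsilon$.

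Suppose $\chi\in C^{m,\beta}$ with $m\geq3$. Then $\Psi-\chi\in C^{m+1,\beta}$. The last two components of $\mathcal F=0$ form a first-order elliptic system, which gives $a\in C^{m,\beta}$. The right side above is then $C^{m-1,\beta}$, so $\chi\in C^{m+1,\beta}$. By induction the solution is smooth.

The stated estimates follow from (8) and $s=\ell+O(\varepsilon)$. If $b_2(K)=0$, then $b_2(V)=1$ and $s=\ell$. ∎

## 4. Proof of Theorem 1

Let $L$ be the positive line orbibundle for which $K$ is the circle bundle of $L^{-1}$. Then $c_1(L)$ is a positive multiple of $\ell$, and $\pi^*L$ is trivial. For $k$ large and divisible, $L^k$ is globally generated. Define the kernel bundle $M$ by
$$0\to M\to H^0(L^k)\otimes\mathcal O\to L^k\to0,\qquad r=\operatorname{rk}M=h^0(L^k)-1. \tag{9}$$
On smooth varieties, $M$ is stable for large $k$ by [Re]; see [ELM] for the case of Picard rank one. We prove stability for Calabi–Yau orbifolds, using Green's vanishing argument [Gr] as in [ELM].

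For a line orbibundle $B$, put $x(B)=B\cdot L^2/L^3$. Since $H^1(\mathcal O)=H^2(\mathcal O)=0$, line orbibundles form a finitely generated group spanning $H^2(V,\mathbb Q)$. In particular, the rational numbers $x(B)$ have a common denominator.

**Lemma 7.** *There is a constant $C$ such that $h^0(B)\le\frac16L^3x^3+Cx$ whenever $x=x(B)>0$.*

*Proof.* For $\gamma\in H^2(V,\mathbb R)$ with harmonic representative $\hat\gamma$, put $I(\gamma)=\int_{\{\hat\gamma>0\}}\hat\gamma^3$. This function is continuous. Suppose $\gamma\cdot L^2=L^3$. Since $\hat\gamma$ has constant trace, the arithmetic–geometric mean inequality gives $I(\gamma)\le L^3$, with equality only if $\gamma=c_1(L)$.

We use two standard results.

- The orbifold holomorphic Morse inequality [Pu] gives $h^0(N^m)\le\frac16m^3I(c_1(N))+o(m^3)$ for each line orbibundle $N$.
- Kawasaki's Riemann–Roch formula [Ka] gives $\chi(V,B)=\frac16B^3+O(1+|c_1(B)|)$. There is no quadratic term, because $c_1(V)=0$ and the isotropy groups lie in $SL(3,\mathbb C)$, so that the singular strata have dimension at most one. If $B$ is positive, then $h^0(B)=\chi(V,B)$.

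If $B$ is effective, then $|c_1(B)|\le C\,x(B)$. Indeed, for any class $\gamma$ the classes $C_\gamma L\pm\gamma$ are Kähler for large $C_\gamma$, so $|B\cdot\gamma\cdot L|\le C_\gamma\,B\cdot L^2$. The bound follows by hard Lefschetz.

Suppose the lemma fails. Choose $B_j$ with $x_j=x(B_j)>0$ and $h^0(B_j)>\frac16L^3x_j^3+jx_j$. Only finitely many effective $B$ have $x(B)$ below a given bound, so $x_j\to\infty$. Pass to a subsequence with $c_1(B_j)/x_j\to\gamma$.

If $\gamma=c_1(L)$, the harmonic representative of $c_1(B_j)$ is eventually positive. Then
$$h^0(B_j)=\tfrac16I(c_1(B_j))+O(x_j)\le\tfrac16L^3x_j^3+O(x_j),$$
a contradiction.

Otherwise $I(\gamma)<L^3$. Choose a rational class $\gamma'=c_1(N)/n$ such that $\gamma'-\gamma$ is Kähler and $I(\gamma')<L^3$. Put $m_j=\lceil x_j/n\rceil$. The first Chern class of $N^{m_j}\otimes B_j^{-1}$, divided by $x_j$, tends to $\gamma'-\gamma$. So for large $j$ this bundle is positive and has a non-zero section. Hence
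$$h^0(B_j)\le h^0(N^{m_j})\le\tfrac16I(\gamma')x_j^3+o(x_j^3),$$
again a contradiction. ∎

**Lemma 8.** *We have $H^1(\operatorname{End}M)=0$. For $k$ large, $M$ is stable.*

*Proof.* Sequence (9) gives $H^1(M)=0$. Twisting it by $L^{-k}$ and using Kodaira vanishing gives $H^2(M\otimes L^{-k})=0$. The first claim now follows from
$$0\to M\otimes L^{-k}\to H^0(L^k)^*\otimes M\to\operatorname{End}M\to0 .$$

Suppose a subsheaf of rank $j$, with $0<j<r$, has slope at least that of $M$. Write its determinant as $B^{-1}$, and put $x=x(B)$. Then $x/j\le k/r$, so $x<k$.

The subsheaf gives a non-zero section $\varsigma$ of $\Lambda^jM\otimes B\subset\Lambda^jH^0(L^k)\otimes B$. Choose general points $y_0,\dots,y_j\in V$. Let $\varsigma_i\in H^0(B)$ be the contraction of $\varsigma$ with the evaluation functionals at the points $y_m$, $m\ne i$. By the definition of $M$, $\varsigma_i(y_m)=0$ for $m\neq i$. Also $\varsigma_i(y_i)\ne0$ for general points, because evaluation functionals span $H^0(L^k)^*$. So $h^0(B)\ge j+1$, and in particular $x>0$.

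Lemma 7 and Riemann–Roch now give
$$\tfrac16L^3x^2+C\ \ge\ j/x\ \ge\ r/k\ \ge\ \tfrac16L^3k^2-C'.$$
Since $x<k$ has bounded denominator, this is impossible for large $k$. ∎

For a bundle $W$ of rank $r$, put $\delta(W)=c_1(W)^2/2r-\operatorname{ch}_2(W)$. If $F$ is the trace-free part of its curvature, then $[\operatorname{tr}F\wedge F]=16\pi^2\delta(W)$. From (9),
$$\delta(M)=\tfrac12k^2(1+1/r)\,L^2. \tag{10}$$

Apply Theorem 4 with $q=-\operatorname{tr}$ to the $PU(r)$-connection induced by the Hermitian–Einstein metric on $M$. Condition (C) holds by (10), and (T) holds by Lemma 8. Since $\pi^*\det M$ is trivial, the resulting connection lifts to $SU(r)$.

It remains to find a flat metric connection on the tangent bundle of a link. The only non-zero group $\pi_i(B\mathrm{Spin}(7))$ with $i\le7$ is $\pi_4=\mathbb Z$. Therefore:

$$\text{rank 7 spin bundles on a 7-manifold are classified by }\tfrac12p_1\in H^4(\,\cdot\,;\mathbb Z). \tag{11}$$

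A link has trivial normal bundle in $\mathbb C^5$, so $TK_f$ is trivial by (11). Take $\theta$ flat and $\alpha'=-4t_\varepsilon\varepsilon^2$. ∎

## 5. Proof of Theorem 2

Let $R=\mathbb C[x_0,\dots,x_4]$, with the weights normalised to have greatest common divisor 1. Let $U=f^{-1}(0)\setminus\{0\}$. Orbibundles on $V$ are $\mathbb C^*$-equivariant bundles on $U$, and their cohomology is the degree zero part of the cohomology on $U$.

By Grothendieck's theorem, the ring $R/(f)$ of a four-dimensional isolated hypersurface singularity is factorial. So every line orbibundle is of the form $\mathcal O(m)$.

### 5.1 A rank two bundle

In this subsection we assume only that $f=\sum u_iv_i$ and that (3) holds. The six polynomials $u_i,v_i$ have no common zero except $0$, since $f$ is singular at any common zero.

On $\Sigma=R\otimes\Lambda(\vartheta_1,\vartheta_2,\vartheta_3)$ define
$$Q=\sum_i\big(v_i\,\vartheta_i\wedge{}+u_i\,\partial/\partial\vartheta_i\big),\qquad Q^2=f .$$
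Let $Q_0:\Sigma^{\rm ev}\to\Sigma^{\rm odd}$ and $Q_1:\Sigma^{\rm odd}\to\Sigma^{\rm ev}$ be its two parts. In the bases $(1,\vartheta_2\vartheta_3,\vartheta_3\vartheta_1,\vartheta_1\vartheta_2)$ and $(-\vartheta_1\vartheta_2\vartheta_3,\vartheta_1,\vartheta_2,\vartheta_3)$,
$$Q_0=\begin{pmatrix}0&-v_1&-v_2&-v_3\\ v_1&0&u_3&-u_2\\ v_2&-u_3&0&u_1\\ v_3&u_2&-u_1&0\end{pmatrix},\qquad Q_1=fQ_0^{-1}.$$
On $U$ both matrices are skew and non-zero, with vanishing Pfaffian. So both have rank two, and the kernel of each is the image of the other.

Let $N=\operatorname{coker}Q_1$, graded by $\deg1=0$ and $\deg\vartheta_i\vartheta_j=d_i+d_j-d$. It defines a rank two orbibundle $W$. The skew form $Q_0$ descends to a non-degenerate form on $W$. Comparing degrees gives
$$\det W=\mathcal O(c),\qquad c=2d-d_1-d_2-d_3 .$$
We have $H^i(\mathbb C^5\setminus0,\mathcal O)=0$ for $i=1,2,3$. The resolution $0\to\Sigma^{\rm odd}\to\Sigma^{\rm ev}\to N\to0$ therefore gives
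$$H^0(U,W)=N,\qquad H^1(U,W)=H^2(U,W)=0 .$$
The same vanishing holds for $W^*\cong W(-c)$.

The inequalities (3) say exactly that every generator of $N$ has degree greater than $-c/2$. So a non-zero map $\mathcal O(m)\to W$ forces $m<c/2$. Thus **$W$ is stable**.

We do not need $W$ to be rigid. The first half of the next proof adapts an observation of Mohan Kumar, Rao and Ravindra [MRR] about hypersurfaces in $\mathbb P^4$.

**Lemma 9.** *The bundle $W$ satisfies (T).*

*Proof.* Let $\mathfrak e\in\operatorname{Ext}^2(W,W(-d))$ be the class of
$$0\to W(-d)\xrightarrow{Q_0}\Sigma^{\rm odd}|_U\xrightarrow{Q_1}\Sigma^{\rm ev}|_U\to W\to0 .$$
We first show that $H^2(V,\operatorname{End}W)=R_d\,\mathfrak e$.

Since $H^1(U,W^*)=H^2(U,W^*)=0$, composition with $\mathfrak e$ is a surjection $\operatorname{End}(N)\to\operatorname{Ext}_U^2(W,W)$. It kills the endomorphisms that lift to maps $W\to\Sigma^{\rm ev}|_U$.

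Every endomorphism of $N$ is induced by an even element $T\in\operatorname{End}_R\Sigma$ commuting with $Q$. Now $\operatorname{End}_R\Sigma$ is the Clifford algebra of $R^6$. Under its standard identification with $\Lambda^*R^6$, the graded commutator with $Q$ is the Koszul differential of $(u_i,v_i)$. These six elements generate an ideal of depth five, so their Koszul homology vanishes in degrees above one. Hence
$$T=g+Qh+hQ,\qquad g\in R,\quad h\text{ odd}.$$
The term $Qh$ induces zero on $N$. The term $hQ$ defines a map $W\to\Sigma^{\rm ev}|_U$. So $\operatorname{Ext}^2_U(W,W)=R\,\mathfrak e$, and its degree zero part is $R_d\,\mathfrak e$.

Next we relate $\mathfrak e$ to the Atiyah class. On $U$, the periodic complex $(\Sigma|_U,Q)$ resolves $W$ by trivial bundles. So $\operatorname{At}(W)$ is represented, up to sign, by the degree one chain map $dQ$. The entries of $dQ$ lift to $\Omega^1_{\mathbb C^5}|_U$, where
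$$Q\,dQ+dQ\,Q=df\cdot\mathrm{id}.$$
Hence the connecting map of the conormal sequence
$$0\to\mathcal O_U\xrightarrow{df}\Omega^1_{\mathbb C^5}|_U\to\Omega_U^1\to0$$
sends $\operatorname{At}(W)$ to the degree two periodicity map, whose class is $\pm\mathfrak e$.

This connecting map is contraction with the extension class $\rho\in H^1(U,T_U)$, which has degree $-d$. For $g\in R_d$, the class $g\rho$ has degree zero and projects to a class in $H^1(V,T_V)$. The Atiyah class on $U$ is pulled back from $V$, so the projected class contracts with $\operatorname{At}(W)$ to give $\pm g\,\mathfrak e$.

Thus contraction with $\operatorname{At}(W)$ maps $H^1(V,T_V)$ onto $H^2(V,\operatorname{End}W)$. The Serre dual map $H^1(V,\operatorname{End}W)\to H^2(V,\Omega_V^1)$ is therefore injective. Since the Chern curvature represents $\operatorname{At}(W)$, this is (T). ∎

### 5.2 Placing the instanton on the tangent bundle

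Since $K_f$ is 2-connected, $\pi^*W$ is an $SU(2)$-bundle. We claim that in cases (a) and (b),
$$p\,c_2(\pi^*W)=0\ \text{ in }H^4(K_f;\mathbb Z),\quad\text{for some }p\in\{2,3,5,7\}. \tag{12}$$

In case (a), $\pi^*W$ is pulled back along the map $(u_1,v_1,u_2,v_2,z)$ from
$$\{y_1y_2+y_3y_4+y_5^p=0\}\setminus\{0\}.$$
This space retracts onto the link of an $A_{p-1}$ singularity. Its fourth cohomology is the discriminant group $\mathbb Z/p$ of the Milnor lattice, which proves (12).

In case (b), $V$ contains a line, because the Euler number $2875$ counting lines is non-zero. So $f=\sum u_iv_i$ with $u_i$ linear, and (3) holds. By the Gysin sequence, the image of $H^4(V;\mathbb Z)$ in $H^4(K_f;\mathbb Z)$ is $\mathbb Z/5$. So (12) holds with $p=5$.

Let $\mathbf m$ denote the irreducible real representation of $SU(2)$ of dimension $m$; thus $\mathbf 4=\mathbb C^2$. Choose a 7-dimensional representation $\varrho$ as follows.

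| $p$ | 2 | 3 | 5 | 7 |
|---|---|---|---|---|
| $\varrho$ | $\mathbf3\oplus\mathbb R^4$ | $\mathbf3\oplus\mathbf4$ | $\mathbf5\oplus\mathbb R^2$ | $\mathbf7$ |
| $n$ | 2 | 3 | 10 | 28 |

Here $n$ is the sum of the squared weights of $\varrho$, divided by the same sum for $\mathbf4$. So $\operatorname{tr}_\varrho=n\operatorname{tr}_{\mathbf4}$, and the bundle associated with $\pi^*W$ by $\varrho$ has $\frac12p_1=-n\,c_2(\pi^*W)$. In each column $p$ divides $n$. By (11) and (12), this bundle is trivial, and hence isomorphic to $TK_f$.

Apply Theorem 4 with $q=(1-n)\operatorname{tr}_{\mathbf4}$ to the projectivised Hermitian–Einstein connection of $W$. Condition (T) is Lemma 9.

For (C), note that $F_0\ne0$, because $W$ is stable and $V$ is simply connected as an orbifold. Also $\operatorname{tr}(F_0\wedge F_0)\wedge\omega=|F_0|^2\operatorname{vol}_V$. Since $b_4(V)=1$ and $n>1$, the class $[q(F_0\wedge F_0)]$ is a negative multiple of $\ell^2$.

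Lift the resulting instanton to an $SU(2)$-connection $A$ on $E=\pi^*W$. Transport $\varrho(A)$ to $(TK_f,g_\varphi)$ by a bundle isometry, and call the result $\theta$. Then $\theta$ is a metric G₂-instanton, and
$$\operatorname{tr}F_A\wedge F_A-\operatorname{tr}R_\theta\wedge R_\theta=q(F_A\wedge F_A).$$
So (2) holds with $\alpha'=4t_\varepsilon\varepsilon^2$. By continuity this takes all small positive values. This proves cases (a) and (b).

### 5.3 Brieskorn–Pham links

We reduce (c) to (a). Form a graph on $\{0,\dots,4\}$ by joining $i$ and $j$ when $\gcd(n_i,n_j)>1$. Comparing denominators in $\sum1/n_i=1$ shows that no vertex is isolated.

*The graph has two disjoint edges.* If not, it is a star. We may then assume that $n_0<n_1<n_2<n_3$ are pairwise coprime, and comparing denominators gives $n_4=n_0n_1n_2n_3$. We have
$$\tfrac13+\tfrac14+\tfrac15+\tfrac17+\tfrac1{420}<1,\qquad \tfrac12+\tfrac15+\tfrac17+\tfrac19+\tfrac1{630}<1,$$
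so $n_0=2$ and $n_1=3$. The equation becomes $(n_2-6)(n_3-6)=37$. This gives the excluded exponents.

*The two edges can be chosen so that the remaining exponent has a prime factor at most 7.* Label the edges $\{0,1\}$ and $\{2,3\}$, with $4$ adjacent to $0$. Then $\{0,4\},\{2,3\}$ is another such pair. So we are done unless all prime factors of $n_1$ and $n_4$ are at least 11.

In that case $n_0$ also has a prime factor at least 11, so $\frac8{11}\le\frac1{n_2}+\frac1{n_3}<1$. Since $\gcd(n_2,n_3)>1$, this forces $\{n_2,n_3\}=\{2,4\}$. Hence $\frac1{n_0}+\frac1{n_1}+\frac1{n_4}=\frac14$. As $n_1$ and $n_4$ are odd, $4$ divides $n_0$, so $n_0\ge44$. But $\frac1{44}+\frac2{11}<\frac14$, a contradiction.

We may therefore assume that $\{0,1\}$ and $\{2,3\}$ are edges, and that a prime $p\le7$ divides $n_4$. Let $g=\gcd(n_0,n_1)$. The binomial $x_0^{n_0}+x_1^{n_1}$ splits into $g$ factors of degree $d/g$. Let $u_1$ be the product of $\lfloor g/2\rfloor$ of them, and $v_1$ the product of the others. Define $u_2,v_2$ from $x_2^{n_2}+x_3^{n_3}$ in the same way. Finally put $z=x_4^{n_4/p}$ and $m=\lfloor p/2\rfloor$.

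All three degrees $d_i$ lie in $[d/3,d/2]$. So (3) holds, and $f$ is of type (a). ∎

## 6. Proof of Theorem 3

Let $\Gamma\subset SU(5)$ be generated by the even permutations and by the diagonal matrices of fifth roots of unity with determinant one. It preserves $f$, hence also $\Omega$ and $\omega$, and we take $\eta$ to be $\Gamma$-invariant.

Let $M$ be the bundle (9) with $L=\mathcal O(1)$ and $k=1$. It has rank four, and $H^1(\operatorname{End}M)=0$. It is stable, since the proof of Lemma 8 would otherwise produce an integer $x$ with $0<x<1$. Its Hermitian–Einstein connection is $\Gamma$-invariant by uniqueness.

The Levi-Civita connection of $V$ has holonomy $SU(3)$. Take the product of these two connections, with group $PU(4)\times PU(3)$ and pairing $q=\operatorname{tr}_M-\operatorname{tr}_{TV}$. Condition (C) holds because
$$\delta(M)-\delta(TV)=\big(\tfrac58-10\big)L^2 .$$
For (T) it suffices to prove that $H^1(\operatorname{End}T_V)^\Gamma=0$.

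Put $T'=T_{\mathbb P^4}|_V$ and $\Omega'=(T')^*$. Recall that $H^1(\mathcal O(j))=H^2(\mathcal O(j))=0$ for all $j$. The Euler sequence gives $H^1(\Omega'(1))=0$, and $H^2(\Omega'(j))=0$ for all $j$. The conormal sequence then gives
$$H^1(\Omega^1_V(1))=0,\qquad H^2(\Omega^1_V(j))\subset H^3(\mathcal O(j-5)).$$
The map $H^3(\mathcal O(-5))\to H^3(\mathcal O(-4))^5$ is injective, being dual to the surjection $H^0(\mathcal O(4))^5\to H^0(\mathcal O(5))$. So the sequence
$$0\to\Omega_V^1\to\Omega^1_V(1)^5\to\Omega_V^1\otimes T'\to0$$
gives $H^1(\Omega^1_V\otimes T')=0$.

Now tensor $0\to T_V\to T'\to\mathcal O(5)\to0$ with $\Omega_V^1$. It follows that $H^1(\operatorname{End}T_V)$ is a $\Gamma$-equivariant quotient of
$$H^0(\Omega^1_V(5))=\Big\{\textstyle\sum g_i\,dx_i:\ \deg g_i=4,\ \sum x_ig_i\in\mathbb Cf\Big\}\Big/\mathbb C\,df .$$
The quintic monomials invariant under the diagonal subgroup are the $x_i^5$ and $\prod x_i$. Even permutations act transitively on the indices. So a $\Gamma$-invariant form $\sum g_i\,dx_i$ equals $dg$, with $g$ in the span of $\sum x_i^5$ and $\prod x_i$. The condition $\sum x_ig_i\in\mathbb Cf$ forces $g\in\mathbb Cf$. Hence $H^1(\operatorname{End}T_V)^\Gamma=0$.

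Theorem 4 now gives an $SU(4)$-instanton $A$ on $\pi^*M$, and an $SU(3)$-instanton on $\pi^*TV$ within $O(\varepsilon^2)$ of the pulled-back Levi-Civita connection. Extend the latter trivially to $TK_f=\mathbb R\oplus\pi^*TV$. Conjugate it by the positive symmetric isometry from the metric of $\varphi_\varepsilon$ to that of $\varphi$. By (8), this isometry is $\mathrm{id}+O(\varepsilon^2)$ in $C^1$. The resulting connection $\theta$ has the stated properties, and (2) holds with $\alpha'=4t_\varepsilon\varepsilon^2$. ∎
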